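# Exact phonon–diffuson crossover in three-dimensional random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar vibrations of a simple cubic lattice with the stable random dynamical matrix $M=AA^T+\mu M_0$. Beltukov, Kozub and Parshin found numerically that such a lattice has a Young modulus $E\propto\sqrt\mu$ and an Ioffe-Regel crossover near the boson peak. Above the crossover they found the structure factor of a random walk. Existing theories of these effects need a large coordination number or an effective-medium approximation. We derive them without either, for a Gaussian nearest-neighbor matrix $A$ whose elements are correlated within each column. The averaged Green function is obtained at all wave vectors, with a proven error bound. As $\mu\to0$, the Ioffe-Regel and boson peak frequencies both approach $\omega_0=\sqrt{6\mu}$, and $E=D_u\omega_0$. The diffusivity $D_u$ of displacements and the whole crossover line shape are found in closed form. For a symmetric matrix $A$ with Cauchy elements and $\mu=0$, the random-walk structure factor is exact at every wave vector and frequency.

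## I. Introduction

Sound waves in a glass lose their identity at terahertz frequencies. There the mean free path falls to the wavelength, which defines the Ioffe-Regel crossover $\omega_{\rm IR}$. Near the same frequency the density of states shows an excess over the Debye law, the boson peak. Most modes lie higher and are neither plane waves nor localized. They are known as diffusons [1].

Beltukov, Kozub and Parshin [2] reproduced this picture with the matrix $M=AA^T+\mu M_0$, where $A$ is random and $M_0$ describes a crystal. Their simulations gave $E\propto\sqrt\mu$ and $\omega_{\rm IR}\propto\sqrt\mu$, with the boson peak close to $\omega_{\rm IR}$. Above the crossover the structure factor could be fitted by that of a random walk, with line width $\Gamma=D_uq^2$. The origin of the square root in $E$ was left as a question.

Similar laws follow from the effective-medium theory of nearly isostatic networks [3,4], and from scaling arguments for networks stabilized by weak springs [5]. The closest analytical work is that of Conyuh and Beltukov [6]. They solved a correlated Wishart ensemble in which rigidity comes from extra columns of $A$, and obtained the crossover and the random-walk structure factor. Their solution is exact for long-range interactions and was compared with short-range lattices numerically. A recent extension [7], which admits a term such as $\mu M_0$, sums planar diagrams only. Exact results for singular distributions of springs are classical in one dimension [8]. We know of no controlled derivation of the crossover in three dimensions at fixed interaction range.

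Here we give one. We keep the lattice, the matrix $M_0$, the range of $A$ and the sum rule of Ref. [2], and change the correlations between the elements of $A$. We use the staggered difference operator of lattice gauge theory [9] and the single-site scattering amplitudes of alloy theory [10]. The idea that dilute scatterers produce an exact effective medium is known from diffusion among small traps [11]. Our contribution is to bring the marginally rigid lattice into such a form and to bound the error uniformly through the crossover.

Section II defines the model and states the main result. Section III treats phonons and the boson peak. Section IV treats the diffusive range, and also solves a second, symmetric ensemble. Sections V and VI contain scaling relations and a discussion. The error bounds are proved in the Appendices.

## II. A random matrix approach

Unit masses occupy a cube of even side $L$, with $N=L^3$. The dynamical matrix is

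$$M=AA^T+\mu M_0,\qquad \sum_i A_{ij}=0. \tag{1}$$

The matrix $M_0$ describes unit springs between nearest neighbors. Its eigenvectors are normalized plane waves $\psi_{\bf q}$, with eigenvalues $Q^2({\bf q})=4\sum_\alpha\sin^2(q_\alpha/2)$.

We use antiperiodic boundary conditions, which leave the bulk unchanged and remove zero modes. The limit $L\to\infty$ is always taken first. Angular brackets denote the disorder average, and $C$, $c$ are positive numerical constants.

Let $e_j$ and $\omega_j$ be the eigenmodes and their frequencies. The displacement structure factor and the Green function are

$$S({\bf q},\omega)=\pi\Big\langle\sum_j|\psi_{\bf q}^\dagger e_j|^2\delta(\omega-\omega_j)\Big\rangle,$$

$$G({\bf q},z)=\big\langle\psi_{\bf q}^\dagger(M+z^2)^{-1}\psi_{\bf q}\big\rangle=\frac1\pi\int_0^\infty\frac{S({\bf q},\omega)\,d\omega}{\omega^2+z^2}. \tag{2}$$

For $z=\eta-i\omega$ with $\eta>0$, the quantity $2\,{\rm Re}(zG)$ is the structure factor measured with resolution $\eta$. The Young modulus is the long-wave limit of $1/[q^2G({\bf q},0)]$. A random walk corresponds to

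$$G=\frac1{z(z+\Gamma)},\qquad S=\frac{2\Gamma}{\omega^2+\Gamma^2}. \tag{3}$$

In Ref. [2] the six off-diagonal elements in a column of $A$ are independent Gaussian numbers. We take them to be a single Gaussian number multiplied by fixed signs:

$$A_{{\bf r}\pm{\bf e}_\alpha,\,{\bf r}}=\pm\sigma_\alpha({\bf r})\,h_{\bf r},\qquad \sigma_1=1,\quad\sigma_2=(-1)^{r_1},\quad\sigma_3=(-1)^{r_1+r_2}. \tag{4}$$

The $h_{\bf r}$ are independent, with zero mean and unit variance. All other elements vanish, so the sum rule holds. We call this the *staggered lattice*.

As in Ref. [2], each particle has 24 neighbors. The twelve springs along face diagonals have the form $\pm(h_{\bf r}^2-h_{{\bf r}'}^2)$, so on average half of them are negative.

Let $T_\alpha$ be the unit shifts and $h$ the diagonal matrix of the $h_{\bf r}$. Then $A^T=hB$, where

$$B=\sum_\alpha\sigma_\alpha(T_\alpha-T_\alpha^{-1}).$$

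The three terms are antisymmetric and anticommute with each other. Therefore

$$B^TB=BB^T=\Lambda,\qquad \Lambda({\bf q})=4\sum_\alpha\sin^2q_\alpha\le4Q^2({\bf q}). \tag{5}$$

No allowed wave vector is a zero of $\Lambda$, so $B$ is invertible. We define

$$W=\int\frac{d^3q}{(2\pi)^3}\frac1{\Lambda({\bf q})}=0.2527\ldots,\qquad D_u=4\sqrt{\frac{2W}\pi}\approx1.60,\qquad\omega_0=\sqrt{6\mu}.$$

Here $W$ is Watson's integral. Our small parameter is $s=(|z|^2+\omega_0^2)^{1/2}$.

**Main result.** *There are constants $s_0$ and $C$ with the following property. If $0<s\le s_0$, $\eta\ge s^{1/6}|z|$ and $L$ is large enough, then for every $\bf q$*

$$G({\bf q},z)=\frac{1+\delta}{z^2+\mu Q^2({\bf q})+\mathcal E(z)\Lambda({\bf q})},\qquad \mathcal E(z)=\frac{D_u}4\sqrt{z^2+\omega_0^2}, \tag{6}$$

$$|\delta|\le C\sqrt s\,(|z|/\eta)^3. \tag{7}$$

*The static case $z=0$ is included, with $|z|/\eta$ replaced by $1$.*

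The proof is given in Appendices A and B.

The physical content is simple. The displacement field $u=B^{-1}\delta_{\bf r}$ strains only one column of $A$. It has $|u|^2=W$ and a mean squared frequency $\omega_0^2+h_{\bf r}^2/W$. A fraction of order $s$ of the sites therefore carry quasilocal vibrations with frequency of order $s$. A volume of the size of the correlation length $s^{-1/2}$ contains about $s^{-1/2}$ of them. This large number takes the place of a large coordination number.

## III. Phonons

Put $z=0$ in Eq. (6). The error is uniform in $\bf q$, and $\Lambda\simeq4q^2$ for long waves. In every direction we obtain

$$E=D_u\omega_0\,[1+O(\mu^{1/4})]\approx3.93\sqrt\mu. \tag{8}$$

The square root arises because the columns of $A$ act in series. The crystalline term raises the stiffness of each column from $h^2$ to $h^2+W\omega_0^2$, and the average inverse of this stiffness is proportional to $\mu^{-1/2}$.

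To pass from $G$ to spectra we use the continuity theorem for Stieltjes transforms. Let $\nu_m$ and $\nu$ be positive measures on $[0,\infty)$. If $\int d\nu_m/(x^2+\zeta^2)\to\int d\nu/(x^2+\zeta^2)<\infty$ for every $\zeta>0$, then the distribution functions converge wherever that of $\nu$ is continuous. Limits of spectral densities below are meant in this sense.

Let $\mu\to0$ with the variables

$$x=\omega/\omega_0,\qquad\zeta=z/\omega_0,\qquad k=q\sqrt{D_u/\omega_0}$$

held fixed. Equation (6) becomes

$$\omega_0^2\,G\to\frac1{\zeta^2+k^2\sqrt{1+\zeta^2}}. \tag{9}$$

As a function of $\zeta^2$, this has one pole and a cut along $\zeta^2<-1$. The residue and the jump across the cut give

$$\omega_0S\to\pi Z_k\,\delta(x-x_k)+\frac{2k^2x\sqrt{x^2-1}}{x^4+k^4(x^2-1)}\,\theta(x-1), \tag{10}$$

$$x_k^2=\frac{k^2}2\left(\sqrt{k^4+4}-k^2\right),\qquad Z_k=1-\frac{k^2}{\sqrt{k^4+4}}. \tag{11}$$

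The first term in Eq. (10) is the phonon. Its dispersion starts as $\omega=\sqrt E\,q$, bends down, and saturates at $\omega_0$. This is the shape observed in Ref. [2]. By Eq. (7), the line at fixed $k$ is limited by the resolution whenever $\mu^{1/12}\omega\ll\eta\ll\omega$. At large $k$ its weight falls as $2/k^4$ and passes to the continuum.

Equation (9) also locates the Ioffe-Regel crossover. At a real frequency its denominator vanishes for $k^2=x^2/\sqrt{1-x^2}$. The mean free path is $l=1/(2\,{\rm Im}\,q)$ and the wavelength is $\lambda=2\pi/{\rm Re}\,q$.

For $x<1$ the wave number is real, so $l/\lambda$ is infinite in the limit. For $x>1$ its real and imaginary parts are equal, so $l/\lambda=1/4\pi$. The criterion $l=\lambda/2$ of Ref. [2], like any threshold above $1/4\pi$, thus gives $\omega_{\rm IR}=\omega_0$ to leading order.

Next, let $n(\omega)$ be the fraction of modes with frequency at most $\omega$. We sum Eq. (6) over $\bf q$ at real $z$. Since $(z^2+\mu Q^2)/\mathcal E\le Cs$, dropping these two terms changes the sum by a relative amount $O(\sqrt s)$. Hence

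$$\int\frac{dn(\omega)}{\omega^2+z^2}=\frac{4W\,[1+O(\sqrt s)]}{D_u\sqrt{z^2+\omega_0^2}}. \tag{12}$$

By the continuity theorem, $n(x\omega_0)/\omega_0\to g_0\sqrt{x^2-1}\,\theta(x-1)$. The limiting density of states is

$$g(\omega)=\frac{g_0\,\omega}{\sqrt{\omega^2-\omega_0^2}}\,\theta(\omega-\omega_0),\qquad g_0=\frac{8W}{\pi D_u}\approx0.40. \tag{13}$$

It has a gap, a sharp maximum at $\omega_0$, and a plateau above it. The phonons inside the gap are too few to contribute at this order.

The boson peak is the maximum of $g(\omega)/\omega^2$. To define it without assuming that $g$ is smooth, fix $0<\varepsilon<1/5$ and put

$$\rho(\omega)=\frac{n((1+\varepsilon)\omega)-n(\omega)}{\varepsilon\omega^3}.$$

By Eq. (13), $\omega_0^2\rho(x\omega_0)$ converges locally uniformly for $x>0$. The limit has the following shape:

- It vanishes for $x\le1/(1+\varepsilon)$.
- It increases from there up to $x=1$, because $(1+\varepsilon)^2<3/2$.
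- It decreases for $x>1$, because $g$ does.

It remains to exclude a higher maximum at very small or very large $x$. Appendix C shows that

$$n(\omega)\le C\left(\omega^3\mu^{-3/4}+\omega^4\mu^{-3/2}\right),\qquad\omega\le\omega_0. \tag{14}$$

Thus $\omega_0^2\rho\le C\varepsilon^{-1}(\mu^{1/4}+x)$ at small $x$. For $\omega\ge\omega_0$, Eq. (12) at $z=\omega$, together with $n\le1$, gives $n(\omega)\le C\omega$. Thus $\omega_0^2\rho\le C/(\varepsilon x^2)$ at large $x$.

The position $\omega_b$ of the global maximum therefore satisfies

$$\omega_b/\omega_0\to1\qquad(\mu\to0). \tag{15}$$

Its height exceeds the Debye level $1/(2\pi^2E^{3/2})$ by a factor of order $\mu^{-1/4}$.

## IV. Diffusons

### A. Staggered lattice

Let $q\to0$ and $\mu/q^4\to0$, with $z/q^2$ fixed. Then $\mathcal E\simeq D_uz/4$, and Eq. (6) reduces to the random-walk form (3) with

$$\Gamma(q)=D_uq^2. \tag{16}$$

By the continuity theorem, $S$ tends to the Lorentzian (3) on the scale $\Gamma$. Its Fourier transform then converges too. At fixed $q^2t$,

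$$\big\langle\psi_{\bf q}^\dagger\cos(\sqrt M\,t)\,\psi_{\bf q}\big\rangle\to e^{-D_uq^2|t|}. \tag{17}$$

The mean displacement of a lattice released from rest thus obeys the diffusion equation. The coefficient $D_u$ does not depend on $\mu$. Equation (10) describes the whole passage from sound to this regime.

### B. Symmetric lattice

There is a second ensemble in which the random-walk law holds without any limit. Take $A$ symmetric, with an independent element on each bond $b$:

$$a_b=\gamma c_b+\xi_b. \tag{18}$$

Here $\gamma>0$ and $c_b$ has the standard Cauchy distribution. The $\xi_b$ are independent of the $c_b$ and have any common distribution with zero mean and variance $V^2\ge0$. This includes Gaussian elements with an arbitrarily small Cauchy admixture.

Let $d_b^Tu$ be the difference of displacements across bond $b$. The sum rule gives $A=-\sum_ba_bd_bd_b^T$, while $M_0=\sum_bd_bd_b^T$.

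*For all $\bf q$, all $\mu\ge0$ and all real $z>0$,*

$$\frac1{z^2+\big(\mu+\gamma_+\sqrt{z^2+12\mu}\,\big)Q^2}\le G({\bf q},z)\le\frac1{z^2+(\mu+\gamma z)Q^2}, \tag{19}$$

*where $\gamma_+=\gamma+V^2/(3\gamma)$.*

The proof uses Lloyd's contour integration [12], which is known to extend to correlated diagonal and off-diagonal disorder [13]. To apply it to $A^2$, we use an identity familiar from the theory of lossy composites [14]. For a nonrandom real matrix $P>0$,

$$(P+AP^{-1}A)^{-1}={\rm Re}\,(P-iA)^{-1}.$$

The matrix $(P-iA)^{-1}$ is bounded and analytic in each $c_b$ for ${\rm Im}\,c_b\le0$. Averaging over $c_b$ therefore sets $c_b=-i$. Let $A_\xi$ be the part of $A$ built from the $\xi_b$, and put $Y=P+\gamma M_0$. We get

$$\big\langle(P+AP^{-1}A)^{-1}\big\rangle=\big\langle(Y+A_\xi Y^{-1}A_\xi)^{-1}\big\rangle.$$

The right side is at most $Y^{-1}$. By convexity of the matrix inverse, it is at least $(Y+\langle A_\xi Y^{-1}A_\xi\rangle)^{-1}$.

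The $3N$ numbers $d_b^TM_0^{-1}d_b$ are equal and add up to $N$. Hence

$$\langle A_\xi Y^{-1}A_\xi\rangle=V^2\sum_b(d_b^TY^{-1}d_b)\,d_bd_b^T\le\frac{V^2}{3\gamma}M_0.$$

It follows that

$$(P+\gamma_+M_0)^{-1}\le\big\langle(P+AP^{-1}A)^{-1}\big\rangle\le(P+\gamma M_0)^{-1}. \tag{20}$$

Now choose $P=(z^2+\mu M_0)/b$ with a number $b>0$, and recall that $0<M_0\le12$. The matrix $b(P+AP^{-1}A)$ is at most $M+z^2$ when $b=z$. It is at least $M+z^2$ when $b=\sqrt{z^2+12\mu}$. Inverting these inequalities and using Eq. (20) proves Eq. (19).

For $V=\mu=0$ the two bounds coincide. Then

$$S({\bf q},\omega)=\frac{2\gamma Q^2({\bf q})}{\omega^2+\gamma^2Q^4({\bf q})} \tag{21}$$

for all $\bf q$, $\omega$ and $L$. This is precisely the lattice random-walk function that served as a fit in Ref. [2], including its height. For $V=0$ and $\mu>0$, the bounds show that Eq. (21) is recovered when $\gamma Q^2\gg\sqrt\mu$. They also give the plateau $g\simeq2W/(\pi\gamma)$ for $\sqrt\mu\ll\omega\ll\gamma$.

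Below $\sqrt\mu$ the plateau is suppressed. A mode with $\omega_j\le\omega$ has $e_j^TM_0e_j\le\omega^2/\mu$, so at least half of its weight lies at $Q^2\le2\omega^2/\mu$. Using Eq. (19) at $z=\omega$, we find

$$n(\omega)\le4\omega^2\int_{Q^2\le2\omega^2/\mu}\frac{d^3q}{(2\pi)^3}\,G({\bf q},\omega)\le\frac{C\omega^2}{\gamma\sqrt\mu}. \tag{22}$$

Finally, the limit $z\to0$ of Eq. (19) gives $E\le\mu+\gamma_+\sqrt{12\mu}$. We have no matching lower bound on $E$ for this ensemble.

## V. Scaling relations

Return to the staggered lattice and let $h$ have variance $V^2$. Rescaling $M$ gives, for $\mu\ll V^2$,

$$D_u\approx1.60\,V,\qquad\omega_b\simeq\omega_{\rm IR}\simeq\sqrt{6\mu},\qquad E\simeq D_u\omega_b. \tag{23}$$

The crossover frequency does not depend on the strength of disorder. The crossover length is $\sqrt{D_u/\omega_0}\propto(V^2/\mu)^{1/4}$. These are the relations proposed in Ref. [2] as order-of-magnitude estimates, now with exact coefficients.

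The Gaussian form is not essential. Let $h$ have a bounded density $p(h)$ that is continuous and positive at zero. Then $\langle(h^2+\kappa)^{-1}\rangle\simeq\pi p(0)/\sqrt\kappa$ for small $\kappa>0$, and the proof for real $z$ goes through with $\delta\to0$ as $s\to0$. The limits (10), (13), (15) and (17) hold with $D_u=4\sqrt W/[\pi p(0)]$. In particular, $E/(D_u\omega_b)\to1$ for every such distribution.

The published data for independent elements [2] are $E=1.5\sqrt\mu$ and $D_u=0.7$, with $\omega_b=0.23$ at $\mu=0.01$ and $\omega_b=0.07$ at $\mu=0.001$. They give $E/(D_u\omega_b)=0.93$ and $0.97$. This suggests that the relation extends to that ensemble, but does not prove it.

## VI. Discussion

We have derived the square-root modulus, the phonon dispersion, the boson peak, the Ioffe-Regel crossover and the law $\Gamma=D_uq^2$ from one estimate, Eq. (6). Square-root branch points are familiar from Refs. [3,4,6]. Here the branch point is established for a lattice with 24 neighbors, with all multiple scattering accounted for in the error bound.

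The result also tests the planar theory, since the staggered lattice is a correlated Gaussian Wishart ensemble. In the notation of Appendix A, the planar equations of Ref. [7] reduce to $\mathcal E=[K(\mathcal E+K)^{-1}]_{\bf rr}$. At small $s$ they give $\mathcal E\simeq\sqrt\kappa$, whereas the exact answer is $\sqrt{2\kappa/\pi}$. The planar theory thus has the correct crossover shape. However, it overestimates $E$ and $D_u$ by a factor $\sqrt{\pi/2}\approx1.25$, even as $\mu\to0$.

One feature is special to the staggered lattice. The function $\Lambda({\bf q})$ has seven further zeros on the zone boundary. There Eq. (6) gives optical branches near $\omega^2=4\mu$, $8\mu$ and $12\mu$. They are included in all our estimates and do not appear in $S$ at small $q$.

Several questions remain open. We have not solved the ensemble of Ref. [2] itself, in which $A$ is non-symmetric and its off-diagonal elements are independent. Our bound shows that phonon lines are narrow, but does not determine their $\omega^4$ width. Finally, the diffusion proved here is that of displacements. The diffusion of energy and the delocalization of modes involve products of two Green functions, and we make no claim about them.

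## VII. Appendices

### A. The averaged Green function

Write $z=|z|e^{i\phi}$, so that $\cos\phi=\eta/|z|$. For any $\lambda\ge0$,

$${\rm Re}\,[e^{-i\phi}(\lambda+z^2)]=(\lambda+|z|^2)\cos\phi. \tag{A1}$$

**Change of variables.** Since $B$ is invertible,

$$M+z^2=B^TXB,\qquad X=h^2+K,\qquad K=(B^T)^{-1}(z^2+\mu M_0)B^{-1}.$$

Write $M_0=6-J$, where $J$ connects nearest neighbors. The parity $(-1)^{r_1+r_2+r_3}$ anticommutes with both $B$ and $J$. It therefore anticommutes with $(B^T)^{-1}JB^{-1}$, which must have zero diagonal. By Eq. (5), all diagonal elements of $K$ equal

$$\kappa=W_L(z^2+6\mu),\qquad W_L=\frac1N\sum_{\bf q}\frac1{\Lambda({\bf q})}.$$

We take $L$ so large that $|W_L-W|\le s$. The matrix $F=K-\kappa$ is symmetric and has zero diagonal.

**Single-site amplitudes.** Define $\mathcal E_*$ and the diagonal matrix $\tau$ by

$$\frac1{\mathcal E_*+\kappa}=\Big\langle\frac1{h^2+\kappa}\Big\rangle=\sqrt{\frac\pi{2\kappa}}\;e^{\kappa/2}\,{\rm erfc}\sqrt{\frac\kappa2},\qquad1+\tau_{\bf r}=\frac{\mathcal E_*+\kappa}{h_{\bf r}^2+\kappa}.$$

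The $\tau_{\bf r}$ are independent and have zero mean. The factor $e^{\kappa/2}{\rm erfc}\sqrt{\kappa/2}$ is entire in $\sqrt\kappa$ and equals $1$ at zero. Since $|\kappa|\le Cs^2$, we have, uniformly in $\phi$,

$$\mathcal E_*=\mathcal E(z)+O(s^2),\qquad|\mathcal E_*|\le Cs. \tag{A2}$$

Multiply $(h^2+\kappa)(1+\tau)=\mathcal E_*+\kappa$ by $1+\tau^*$ and average. This gives $\mathcal E_*=\langle h^2|1+\tau|^2\rangle+\kappa\langle|\tau|^2\rangle$. With $\kappa_+=W_Ls^2$, Eq. (A1) yields

$${\rm Re}\,(e^{-i\phi}\mathcal E_*)=I\cos\phi,\qquad I=\langle h^2|1+\tau|^2\rangle+\kappa_+\langle|\tau|^2\rangle.$$

By the Cauchy-Schwarz inequality and $\langle1+\tau\rangle=1$,

$$I+\kappa_+=\big\langle(h^2+\kappa_+)|1+\tau|^2\big\rangle\ge\big\langle(h^2+\kappa_+)^{-1}\big\rangle^{-1}\ge\sqrt{2\kappa_+/\pi}.$$

Thus $I\ge cs$ for small $s$. Equation (A2) also gives $I\le Cs/\cos\phi$. Put $G_*=(z^2+\mu Q^2+\mathcal E_*\Lambda)^{-1}$. The two bounds on $I$, together with Eq. (A1), imply

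$$\Lambda({\bf q})\,|G_*({\bf q})|\le\frac C{s\cos\phi},\qquad\langle|\tau|^2\rangle\le\frac C{s\cos\phi}. \tag{A3}$$

**An exact identity.** Let $R=(\mathcal E_*+K)^{-1}=BG_*B^T$. The definition of $\tau$ gives $X(1+\tau)=R^{-1}+F\tau$. Hence

$$X^{-1}=(1+\tau)R-X^{-1}F\tau R.$$

Substituting the transpose of this equation into its last term, we get

$$X^{-1}=(1+\tau)R-R(1+\tau)F\tau R+R\tau FX^{-1}F\tau R.$$

The first term averages to $R$. The second averages to zero, because $F$ has zero diagonal. With $v_\pm=B\psi_{\pm\bf q}$, for which $|v_\pm|^2=\Lambda({\bf q})$, we obtain

$$G({\bf q},z)-G_*({\bf q})=G_*({\bf q})^2\,\big\langle(F\tau v_-)^TX^{-1}(F\tau v_+)\big\rangle. \tag{A4}$$

**The error.** Let $X_+$ and $K_+$ denote $X$ and $K$ with $z$ replaced by $|z|$, and put $\|f\|_+^2=f^\dagger X_+^{-1}f$. Expand $X^{-1}=B(M+z^2)^{-1}B^T$ in the real eigenvectors of $M$. Equation (A1) and the Cauchy-Schwarz inequality give

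$$|f^TX^{-1}f'|\le\|f\|_+\|f'\|_+/\cos\phi.$$

Appendix B shows that, for any nonrandom vector $v$,

$$\big\langle\|F\tau v\|_+^2\big\rangle\le Cs^{5/2}\langle|\tau|^2\rangle\,|v|^2. \tag{A5}$$

Combining Eqs. (A3)–(A5), we find

$$|G/G_*-1|\le C\sqrt s/\cos^3\phi.$$

By Eqs. (A2) and (A3), replacing $\mathcal E_*$ by $\mathcal E$ multiplies $G_*^{-1}$ by $1+O(s/\cos\phi)$. For $\cos\phi\ge s^{1/6}$ this proves Eqs. (6) and (7).

### B. Estimate of the remainder

The matrix $U=B\Lambda^{-1/2}$ is orthogonal and commutes with $\Lambda$. The matrices $K$, $K_+$ and $\Lambda$ are all diagonal in the orthonormal basis $U\psi_{\bf p}$. The eigenvalues of $K$ are $[z^2+\mu Q^2({\bf p})]/\Lambda({\bf p})$. Using $Q^2\le12$, $\Lambda\le12$ and $\Lambda\le4Q^2$, we have

$$|K|\le K_+\le2s^2\Lambda^{-1},\qquad K_+\ge s^2/24. \tag{B1}$$

Let $\Theta$ be the projector onto $\Lambda\le s$. The eight zeros of $\Lambda({\bf p})$ are quadratic. Integration in three dimensions gives, for large $L$,

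$$(\Theta\Lambda^{-1})_{\bf rr}\le Cs^{1/2},\qquad[(1-\Theta)\Lambda^{-2}]_{\bf rr}\le Cs^{-1/2}. \tag{B2}$$

Split $F=\Theta K+F'$. By the triangle inequality, it suffices to prove Eq. (A5) for each part.

For the long-wave part we use $X_+\ge K_+$. Then Eq. (B1) gives

$$\|\Theta K\tau v\|_+^2\le2s^2(\tau v)^\dagger\Theta\Lambda^{-1}(\tau v).$$

Only diagonal terms survive the average. By Eq. (B2), the result is at most $Cs^{5/2}\langle|\tau|^2\rangle|v|^2$.

For the short-wave part we use $X_+\ge h^2+s^2/24$. The diagonal of $F'$ is that of $-\Theta K$, and its off-diagonal elements are those of $(1-\Theta)K$. Equations (B1) and (B2) give

$$|F'_{\bf rr}|\le Cs^{5/2},\qquad\sum_{{\bf r}\ne{\bf r}'}|F'_{{\bf rr}'}|^2\le Cs^{7/2}\quad\text{for each }{\bf r}'.$$

Separating the diagonal term, we have

$$\|F'\tau v\|_+^2\le2\sum_{\bf r}\frac{|F'_{\bf rr}\tau_{\bf r}v_{\bf r}|^2+\big|\sum_{{\bf r}'\ne{\bf r}}F'_{{\bf rr}'}\tau_{{\bf r}'}v_{{\bf r}'}\big|^2}{h_{\bf r}^2+s^2/24}.$$

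In the first term we bound the denominator below by $s^2/24$. In the second, the numerator is independent of $h_{\bf r}$, and $\langle(h^2+s^2/24)^{-1}\rangle\le C/s$. The average is therefore at most

$$C\,(s^3+s^{5/2})\,\langle|\tau|^2\rangle\,|v|^2.$$

This completes the proof of Eq. (A5).

### C. Number of modes in the gap

We use the Birman-Schwinger counting argument [15]. By Eq. (5), $M\ge B^TwB$ with $w=h^2+\mu/4$. The inverse of $B^TwB$ has the same spectrum as $w^{-1/2}\Lambda^{-1}w^{-1/2}$. The number of modes with frequency at most $\omega$ is thus bounded by the number of eigenvalues of $\omega^2w^{-1/2}\Lambda^{-1}w^{-1/2}$ that are at least $1$.

Remove from $\Lambda^{-1}$ the Fourier components with $\Lambda\le p^2$. This changes the count by at most their number, which is bounded by $Cp^3N$. Call the remaining matrix $H$. It satisfies $H_{\bf rr}\le C$ and $\sum_{{\bf r}'}H_{{\bf rr}'}^2\le C/p$.

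The number of eigenvalues that are at least $1$ cannot exceed the trace of the square. Hence

$$n(\omega)\le Cp^3+\frac{\omega^4}N\sum_{{\bf r},{\bf r}'}\Big\langle\frac{H_{{\bf rr}'}^2}{w_{\bf r}w_{{\bf r}'}}\Big\rangle\le Cp^3+C\omega^4\left(\langle w^{-2}\rangle+\frac{\langle w^{-1}\rangle^2}p\right).$$

Here $\langle w^{-2}\rangle\le C\mu^{-3/2}$ and $\langle w^{-1}\rangle\le C\mu^{-1/2}$. The choice $p=\omega\mu^{-1/4}$ gives Eq. (14).
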